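\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Fisher vs.\ Bayes at finite signal-to-noise ratio: two-sided bounds on parameter errors for massive black hole binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forecasts of how well a space-based observatory will measure massive black hole binaries often rely on the Fisher information matrix (FIM). For 120 eLISA sources, Porter and Cornish found that the FIM can predict distance and sky errors above $100\%$ where the Bayesian errors are finite, and that most posteriors are far from Gaussian. In this work, we replace comparison by example with inequalities that hold at every signal-to-noise ratio (SNR). For a general waveform model in Gaussian noise, we bound the mean logarithm of the ratio of the Bayesian error to the FIM error of each parameter from above and below, and we also bound its mean absolute value. The bounds involve two noise-free quantities: an effective number of modes, and the divergence of the directions of degeneracy. They do not require a nearly Gaussian posterior, and the bounds on the mean are asymptotically attained. For the nine-parameter inspiral with higher harmonics, we prove that once a constant prior term is added to the FIM, the two errors agree, for all but any given fraction of sources, to within a factor that is independent of the SNR and of the noise curve. For the six extrinsic parameters we obtain explicit constants. With the dominant harmonic and the Doppler delay kept to second order, the posterior volume exceeds the FIM volume by at most a factor of $3.1$ per dimension in geometric mean, whatever the prior, noise curve and SNR.
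\end{abstract}

\maketitle

\section{Introduction}

Massive black hole binaries at high redshift record how the first black holes formed and grew. To read this record from gravitational waves (GW), one needs the masses and the distance of each binary. Mission studies must therefore forecast parameter errors for large populations, and their usual tool is the Fisher information matrix (FIM)~\cite{Finn,CF}. The FIM is cheap, but its justification is a high-SNR limit in which the waveform is linear in the parameters across the posterior.

Porter and Cornish~\cite{PC} tested this approximation on 120 eLISA sources with redshifts up to $13.2$. For most sources beyond $z\approx6$ the FIM gave distance errors above $100\%$, and at higher redshift it gave error boxes larger than the sky. Markov chains gave finite errors for every source, and posteriors that were mostly non-Gaussian. They concluded that none of the FIM errors should be trusted in this regime. Rodriguez \emph{et al.}~\cite{Rodriguez} had found similar overestimates for ground-based detectors.

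A natural remedy is to include the prior. Vallisneri~\cite{Vallisneri} discussed a prior term in the FIM and gave a test of whether the linear approximation is self-consistent. Dupletsa \emph{et al.}~\cite{Dupletsa} found empirically that prior-informed FIM results compare well with catalog posteriors. Ashton and Williams~\cite{AW} cap the FIM covariance at that of the prior and use it to seed samplers, but find that the resulting Gaussian mixture is not statistically consistent with the posterior, even at high SNR. These works do not bound the discrepancy when the linear approximation fails.

Statistics supplies parts of such a bound. The van Trees inequality and its weighted forms~\cite{BMZ,GL,Tsang,AT} bound the mean squared error from below. Efroimovich's inequality and its extensions~\cite{Efroimovich,Aras,Gorecki} bound the posterior entropy from below. Agreement between the posterior entropy and the FIM is known asymptotically~\cite{CB,BN}, although the FIM value is in general only an approximation~\cite{WS}. Finite-sample Laplace approximations~\cite{Spokoiny} need a nearly quadratic log-likelihood, which is what fails in Ref.~\cite{PC}. Haussler and Opper~\cite{HO} bound the information gain from both sides, but in terms of distances between all pairs of signals rather than the FIM.

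In this work we compare the Bayesian error of each parameter with the FIM error at the true parameters, in both directions and with no small parameter (Theorem~\ref{thm:main}). We then show that, for the FIM with a prior term, the discrepancy is bounded uniformly over all SNRs and noise curves (Theorem~\ref{thm:uniform}), and we give explicit constants for the extrinsic parameters (Theorem~\ref{thm:explicit}). To our knowledge, these are the first two-sided comparisons of marginal posterior errors with the FIM that remain valid for strongly non-Gaussian posteriors and an arbitrarily ill-conditioned FIM. The results are analytic and concern averages over sources and noise. We do not recompute the numerical forecasts of Ref.~\cite{PC}.

\subsection{Outline of the paper}
Section~\ref{sec:response} describes the signal model. Section~\ref{sec:methods} defines the two errors and the two quantities that control their ratio. Section~\ref{sec:sources} specifies the sources and priors. Section~\ref{sec:results} proves the bounds and applies them to the distance, the sky position and the extrinsic parameters as a whole.

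\section{The \lowercase{e}LISA detector response}\label{sec:response}

We use the low-frequency response~\cite{Cutler}, as in Ref.~\cite{PC}, with $G=c=1$. For a source in the direction $\hat\Omega(\theta,\phi)$, the strain is
\begin{equation}\label{eq:strain}
F^+(t)\,h_+(\xi)+F^\times(t)\,h_\times(\xi),\qquad \xi=t-\hat\Omega\cdot{\bf x}(t).
\end{equation}
Here $F^{+,\times}$ are the beam patterns, and ${\bf x}(t)$ describes the orbit of the detector. The polarizations $h_{+,\times}\propto1/D_L$ are those of a non-spinning inspiral, with all harmonics through second post-Newtonian (2PN) order~\cite{BIWW}. The nine parameters are
\begin{equation}\label{eq:params}
\{\ln D_L,\ \cos\theta,\ \phi,\ \cos\iota,\ \psi,\ \varphi_c,\ \ln M_c,\ \ln\eta,\ \ln t_c\},
\end{equation}
where $M_c$ is the chirp mass and $\eta$ is the symmetric mass ratio. They range over a bounded open box, which we rescale to the unit cube $Q=(0,1)^d$ with coordinates $\lambda_1,\dots,\lambda_d$. Instead of ending the inspiral abruptly, we taper it with a twice continuously differentiable ($C^2$), piecewise polynomial window.

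Let $g(\lambda)\in\R^N$ be the vector of time samples of Eq.~(\ref{eq:strain}), and let $L$ be the linear map that whitens the noise. The data are
\begin{equation}
s=h(\lambda)+n,\qquad h=Lg,
\end{equation}
where $n$ has independent standard normal components. The noise-weighted inner product $\langle\cdot|\cdot\rangle$ is then Euclidean, and the optimal SNR is $\rho=\|h\|$. The noise curve enters only through $L$.

Theorem~\ref{thm:main} uses only that $h$ is bounded and $C^2$ on $Q$. Theorem~\ref{thm:uniform} also uses that $g$ is \emph{globally subanalytic}. This class contains every function built in finitely many steps from algebraic operations, real roots, case distinctions by inequalities, and analytic functions restricted to compact boxes. Our $g$ is of this kind, since its exponentials, logarithms and trigonometric functions are evaluated only on compact parts of their domains. The same holds with several channels, as for LISA.

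\section{Statistical methods for estimating parameter errors}\label{sec:methods}

\subsection{The Fisher information matrix}

The FIM is $\Gamma_{jk}=\langle\partial_jh|\partial_kh\rangle$. We allow any $C^1$ field of positive definite matrices $G(\lambda)$ such that $G-\Gamma$ is positive semidefinite. The two main cases are the bare FIM, $G=\Gamma$, and the regularized FIM
\begin{equation}\label{eq:reg}
G=\Gamma+\kappa^2 I .
\end{equation}
The value $\kappa^2=12$ is the inverse variance of a flat prior on $(0,1)$.

Let $G_{(i)}$ be the block of $G$ with indices $i,\dots,d$. We define an error $\sigma_i$ and a vector field $v_i$ by
\begin{equation}
\sigma_i^2=\big(G_{(i)}^{-1}\big)_{ii},\qquad
v_i^j=\begin{cases}\big(G_{(i)}^{-1}\big)_{ji}/\sigma_i, & j\ge i,\\ 0,& j<i.\end{cases}
\end{equation}
Thus $\sigma_1$ is the usual marginal FIM error in $\lambda_1$, and $\sigma_i$ is the error in $\lambda_i$ when the earlier parameters are known. The order of the parameters is arbitrary, so statements about $i=1$ apply to every marginal error. The vector $v_i$ is the one-sigma step along the direction of degeneracy of $\lambda_i$. It satisfies
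\begin{equation}\label{eq:v}
v_i^i=\sigma_i,\qquad v_i^T\Gamma v_i\le v_i^TGv_i=1 .
\end{equation}
Cramer's rule gives $\sigma_i^2=\det G_{(i+1)}/\det G_{(i)}$. Hence
\begin{equation}\label{eq:det}
\sigma_1^2\cdots\sigma_k^2=\det\Sigma^F_k ,
\end{equation}
where $\Sigma_k^F$ is the leading $k\times k$ block of $G^{-1}$.

\subsection{Bayesian inference}

Let the prior density $p_0$ be bounded, positive and $C^1$ on $Q$. The posterior is $p(\lambda|s)\propto p_0(\lambda)\exp(-\|s-h(\lambda)\|^2/2)$. We write $\E$ for the average over sources drawn from $p_0$ and over the noise.

Let $p_i$ be the posterior density of $\lambda_i$ given $\lambda_1,\dots,\lambda_{i-1}$, and let $F_i$ be its distribution function. Let $\gamma$ and $\Psi$ be the standard normal density and distribution function. Using Rosenblatt's transformation~\cite{Rosenblatt}, we define
\begin{equation}
Z_i=\Psi^{-1}(F_i),\qquad b_i=\left(\frac{\partial Z_i}{\partial\lambda_i}\right)^{-1}=\frac{\gamma(Z_i)}{p_i},
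\end{equation}
both evaluated at the true parameters. Given the data and the earlier parameters, $F_i$ is uniform on $(0,1)$. Therefore $Z_i$ is exactly standard normal, whatever the shape of the posterior.

We take $b_i$ as the Bayesian error. It is the change in $\lambda_i$ per ``sigma'' of credibility. For a Gaussian posterior it equals the standard deviation. For any posterior, the central $95\%$ credible interval for $\lambda_1$ has length $\int_{-1.96}^{1.96}b_1\,dZ_1$. Since $\E Z_i^2=1$,
\begin{equation}\label{eq:entropy}
\sum_{i\le k}\E\ln b_i=-\E\ln p(\lambda_1,\dots,\lambda_k|s)-\frac k2\ln(2\pi e).
\end{equation}
The geometric mean of $b_1$ is thus the standard deviation of a Gaussian with the mean entropy of the marginal posterior. All terms in Eq.~(\ref{eq:entropy}) are finite, because $p_0$ and $h$ are bounded.

The ratio $b_1/\sigma_1$ is unchanged by a smooth monotone change of the variable $\lambda_1$, provided $G$ is transformed as a tensor. It is the same for $D_L$, $\ln D_L$ and $1/D_L$. Skewness and kurtosis lack this invariance, so large values of them do not by themselves show that $b_1$ and $\sigma_1$ differ.

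\subsection{Two measures of nonlinearity}

The first measure describes how fast a step along $v_i$ distorts the prior. With $Q_r=(r,1-r)^d$, let
\begin{equation}\label{eq:delta}
\delta_i=\liminf_{r\to0}\left[\int_{Q_r}|\nabla\cdot(p_0v_i)|\,d\lambda+\oint_{\partial Q_r}p_0\,|v_i\cdot d{\bf A}|\right].
\end{equation}
It can be computed from the FIM and its first derivatives. It enters the bounds through $\epsilon_i=\epsilon(\delta_i)$, where
\begin{equation}\label{eq:eps}
\epsilon(\delta)=\inf_{a\ge0}\left\{\ln\big[1+(1+a)\delta\big]+e^{-a^2/2}\right\}.
\end{equation}
Taking $a=0$ gives $\epsilon\le1+\ln(1+\delta)$. For $\delta\le1$, taking $a^2=2\ln(1/\delta)$ gives $\epsilon\le\delta\,[2+\sqrt{2\ln(1/\delta)}]$. For example, $\epsilon(0.1)<0.35$ and $\epsilon(0.01)<0.051$.

The second measure counts how many sheets of the signal manifold pass near one point of data space. Let
\begin{equation}\label{eq:K}
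\Lambda(\tau)=\Big(\frac{\tau}{2\pi}\Big)^{d/2}\sup_{c}\int_Q e^{-\tau\|h(\lambda)-c\|^2/2}\sqrt{\det G}\;d\lambda,
\qquad
\ln K=\int_0^1\ln\Lambda(\tau)\,d\tau ,
\end{equation}
where $c$ ranges over data space. For $G=\Gamma$, a flat sheet contributes at most $1$ to $\Lambda$, so we call $K$ the mode number. It does not depend on $p_0$. For $G=\Gamma$, the supremum of $\Lambda$ over all $\tau>0$ is the entropy of a submanifold introduced by Colding and Minicozzi~\cite{CM}.

\section{Source selection and priors}\label{sec:sources}

We draw the sources from the prior that is used to analyze them. Theorem~\ref{thm:main} allows any $p_0$ as above, including astrophysical ones. Theorem~\ref{thm:uniform} uses a flat prior in the coordinates (\ref{eq:params}). The reduced mass $\mu$ obeys $\ln\mu=\ln M_c+\frac25\ln\eta$, so this prior is also flat in the coordinates of Ref.~\cite{PC}, and $\ln\mu$ can replace $\ln M_c$ as a coordinate.

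A selected population may have a density different from $p_0$. If that density is at most $Ap_0$, the mean of any nonnegative quantity grows by at most a factor $A$. The bound (\ref{eq:abs}) below therefore applies, with this factor, to a redshift bin or to the sources above an SNR threshold.

\section{Results}\label{sec:results}

We first compare the two errors for a general model. We then show that $K$ and $\delta_i$ stay bounded as the SNR and the noise curve vary, and finally turn to particular parameters.

\subsection{Comparing the two errors}

\begin{theorem}\label{thm:main}
Suppose that $K$, the $\delta_i$ and the $\E|\ln\sigma_i|$ are finite. Then, for $k=1,\dots,d$,
\begin{equation}\label{eq:main}
-\sum_{i\le k}\epsilon_i\ \le\ \sum_{i\le k}\E\ln\frac{b_i}{\sigma_i}\ \le\ \ln K+\sum_{i>k}\epsilon_i .
\end{equation}
Moreover, $\Delta=\ln K+\sum_{i=1}^d\epsilon_i$ is nonnegative, and for each $i$,
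\begin{equation}\label{eq:abs}
\E\left|\ln\frac{b_i}{\sigma_i}\right|\ \le\ \epsilon_i+\Delta+\sqrt{2\Delta}.
\end{equation}
\end{theorem}

Equation~(\ref{eq:main}) with $k=1$ says that the FIM can overestimate an error, in geometric mean, by at most $e^{\epsilon_1}$. Equation~(\ref{eq:abs}) shows that the agreement does not come from cancellation between sources.

The proof rests on two lemmas. The first integrates by parts along a vector field, as in the van Trees inequality of Gill and Levit~\cite{GL}, but with a function of $Z_i$ in place of an estimator. Triangular maps from a Gaussian play a related role in Rioul's proof of the entropy power inequality~\cite{Rioul}, and the total variation of the prior appears in the one-parameter bound of Ref.~\cite{Gorecki}. We write $x_+=\max(x,0)$.

\begin{lemma}\label{lem:lower}
For every $a\ge0$,
\begin{equation}\label{eq:lower}
\E\left[\frac{\sigma_i}{b_i}\,e^{-(|Z_i|-a)_+}\right]\le1+(1+a)\delta_i .
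\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be the odd function with $f'(z)=e^{-(|z|-a)_+}$. Then $|f(z)|\le\min(|z|,1+a)$. Fix $s$ and $\lambda_1,\dots,\lambda_{i-1}$, and consider the vector field $X=p(s|\lambda)f(Z_i)\,p_0v_i$ in the remaining variables. Of these, $Z_i$ depends only on $\lambda_i$, so $v_i\cdot\nabla Z_i=\sigma_i/b_i$. Also $v_i\cdot\nabla\ln p(s|\lambda)=\langle n|v_i\cdot\nabla h\rangle$, with $n=s-h(\lambda)$. Hence
\begin{equation}
\nabla\cdot X=p(s|\lambda)\left\{p_0\frac{\sigma_i}{b_i}f'(Z_i)+p_0f(Z_i)\langle n|v_i\cdot\nabla h\rangle+f(Z_i)\nabla\cdot(p_0v_i)\right\}.
\end{equation}
Apply the divergence theorem on the slice of $Q_r$, and then integrate over $\lambda_1,\dots,\lambda_{i-1}$ and $s$.

The first term in braces is nonnegative. As $r\to0$, its integral increases to the left side of Eq.~(\ref{eq:lower}). By the Cauchy--Schwarz inequality and Eq.~(\ref{eq:v}), the integral of the second term has absolute value at most
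\begin{equation}
\big(\E Z_i^2\big)^{1/2}\big(\E\,v_i^T\Gamma v_i\big)^{1/2}\le1 .
\end{equation}
The third term and the boundary flux together contribute at most $1+a$ times the bracket in Eq.~(\ref{eq:delta}). Taking the lower limit as $r\to0$ proves the claim.
\end{proof}

The second lemma is a reverse Cram\'er--Rao inequality. We use the identity of Guo, Shamai and Verd\'u~\cite{GSV}: if $h$ is a random vector with finite variance and $s_\tau=\sqrt\tau\,h+n$, the mutual information between $h$ and $s_\tau$ has derivative $M(\tau)/2$ with respect to $\tau$, where $M(\tau)=\E\|h-\E(h|s_\tau)\|^2$. Integrating this identity is a known route to the entropy power inequality in flat space~\cite{VG}. Here we apply it to a curved signal manifold.

\begin{lemma}\label{lem:upper}
If $\E|\ln\det G|$ is finite, then
\begin{equation}\label{eq:upper}
-\E\ln p(\lambda|s)\le\frac12\E\ln\det\big(2\pi e\,G^{-1}\big)+\ln K .
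\end{equation}
\end{lemma}

\begin{proof}
We may assume $K<\infty$. Define
\begin{equation}
H(\tau)=-\E\ln\frac{p(\lambda|s_\tau)}{\sqrt{\det G(\lambda)}} .
\end{equation}
Then $H(0)-H(\tau)$ is the mutual information, so $H'(\tau)=-M(\tau)/2$.

For given $s_\tau$, put $c=\E(h|s_\tau)$, and let $q$ be the probability density on $Q$ proportional to $\sqrt{\det G}\,e^{-\tau\|h-c\|^2/2}$. Its normalizing integral is at most $(2\pi/\tau)^{d/2}\Lambda(\tau)$. Relative entropy is nonnegative, so replacing $p(\lambda|s_\tau)$ by $q$ inside the logarithm can only increase $H$. This gives
\begin{equation}
H(\tau)\le\frac\tau2M(\tau)+\frac d2\ln\frac{2\pi}{\tau}+\ln\Lambda(\tau).
\end{equation}
Since $\tau M/2=-\tau H'$, we have
\begin{equation}
\frac{d}{d\tau}\big[\tau H(\tau)\big]\le\frac d2\ln\frac{2\pi}{\tau}+\ln\Lambda(\tau).
\end{equation}
Integrating from $0$ to $1$ yields $H(1)\le\frac d2\ln(2\pi e)+\ln K$, which is Eq.~(\ref{eq:upper}).
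\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a_i\ge0$, and let $\tilde\epsilon_i$ be the expression in braces in Eq.~(\ref{eq:eps}) at $a=a_i$ and $\delta=\delta_i$. Put
\begin{equation}
T_i=\ln[1+(1+a_i)\delta_i]+(|Z_i|-a_i)_+,\qquad Y_i=\frac{\sigma_i}{b_i}e^{-T_i}.
\end{equation}
Lemma~\ref{lem:lower} gives $\E Y_i\le1$, and so $\E\ln Y_i\le0$. We also have $T_i\ge0$ and $\E T_i\le\tilde\epsilon_i$, because
\begin{equation}
\E(|Z_i|-a)_+=2\int_0^\infty y\,\gamma(a+y)\,dy\le e^{-a^2/2}.
\end{equation}
Since $\ln(b_i/\sigma_i)=-\ln Y_i-T_i$, it follows that
\begin{equation}\label{eq:each}
\E\ln(b_i/\sigma_i)\ge-\tilde\epsilon_i .
\end{equation}
On the other hand, Eqs.~(\ref{eq:det}) and (\ref{eq:entropy}) with $k=d$ turn Lemma~\ref{lem:upper} into
\begin{equation}\label{eq:all}
\sum_{i=1}^d\E\ln(b_i/\sigma_i)\le\ln K .
\end{equation}
Summing Eq.~(\ref{eq:each}) over $i\le k$ gives the left side of Eq.~(\ref{eq:main}), with $\tilde\epsilon_i$ in place of $\epsilon_i$. Subtracting its sum over $i>k$ from Eq.~(\ref{eq:all}) gives the right side.

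Next let $\tilde\Delta=\ln K+\sum_i\tilde\epsilon_i$. Equation~(\ref{eq:all}) gives $-\sum_i\E\ln Y_i\le\tilde\Delta$. Together with $\E Y_i\le1$, this yields
\begin{equation}\label{eq:gap}
\sum_{i=1}^d\E\big[Y_i-1-\ln Y_i\big]\le\tilde\Delta .
\end{equation}
Every term on the left is nonnegative, so each is at most $\tilde\Delta$.

For real $y$ we have $e^y-1-y\ge y^2/(2+|y|)$. This is clear for $y\ge0$, and for $y=-x<0$ it is the inequality $e^{-x}\ge(2-x)/(2+x)$. The function $x^2/(2+x)$ is convex for $x\ge0$. By Jensen's inequality, $x=\E|\ln Y_i|$ therefore satisfies $x^2\le\tilde\Delta(2+x)$, so that $x\le\tilde\Delta+(2\tilde\Delta)^{1/2}$. Finally, $|\ln(b_i/\sigma_i)|\le|\ln Y_i|+T_i$. Choosing the $a_i$ so that $\tilde\epsilon_i\to\epsilon_i$ completes the proof.
\end{proof}

The theorem also controls conventional error measures. Let $\Sigma^B_k$ be the posterior covariance of the first $k$ parameters. Let $S_k$ be their searched volume, that is, the volume of the set where their marginal posterior density is at least its value at the truth. Then
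\begin{equation}\label{eq:conv}
\frac12\E\ln\frac{\det\Sigma_k^B}{\det\Sigma_k^F}\ge-\sum_{i\le k}\epsilon_i,
\qquad
\E\ln\frac{S_k}{\sqrt{\det(2\pi e\,\Sigma_k^F)}}\le\ln K+\sum_{i>k}\epsilon_i .
\end{equation}
Both follow from Eqs.~(\ref{eq:det}), (\ref{eq:entropy}) and (\ref{eq:main}). The first uses that a Gaussian has the largest entropy for a given covariance. The second uses that $S_k\le1/p(\lambda_1,\dots,\lambda_k|s)$.

Three cases show that Eq.~(\ref{eq:main}) is sharp and that both corrections are needed. In each we take a flat prior and $G=\Gamma$.

(i) Let $h=Ah_0$, where $h_0$ is a $C^2$ embedding of the closed cube, and let $A\to\infty$. Then $\delta_i\propto1/A$. The function $\Lambda$ depends only on $\tau A^2$ and is bounded. Its upper limit as $\tau A^2\to\infty$ is at most $1$, because on small scales the manifold is a graph of vanishing slope over a tangent plane. Hence $\Delta\to0$, and Eq.~(\ref{eq:abs}) recovers the agreement of the two methods at high SNR.

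(ii) Let $d=1$ and $h=A\lambda$, with $A\to0$. The posterior tends to the prior, so $\E\ln(b_1/\sigma_1)=\ln A-\frac12\ln(2\pi e)+o(1)$. Here $\delta_1=2/A$, and the lower bound is at least $\ln A-1-\ln2+o(1)$. It is thus attained to within $0.28$, even though the FIM error is too large by an unbounded factor.

(iii) Let $d=1$ and $h=A(\cos2\pi j\lambda,\sin2\pi j\lambda)$, where $j$ is a positive integer. The posterior consists of $j$ compressed copies of the posterior for $j=1$, and has the same entropy. The FIM error is $j$ times smaller than for $j=1$. Hence $\E\ln(b_1/\sigma_1)\ge\ln j-\epsilon(1/\pi A)$. The argument in (i) gives $\limsup K\le j$ as $A\to\infty$. The upper bound is therefore attained in the limit, for every number of modes.

\subsection{Independence of the SNR and the noise curve}

To bound $K$ we use a Crofton-type argument, which estimates a volume by counting intersections with planes~\cite{YC}. We need a version whose constant does not depend on the number of data samples.

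\begin{lemma}\label{lem:crofton}
Let $h$ be a $C^1$ signal model on an open subset of $\R^k$, with FIM $\Gamma$. Suppose that, for every matrix $P$ with $k$ rows and every $w\in\R^k$, the system $Ph(\lambda)=w$ has at most $m$ solutions with $\det(P\,\partial h)\ne0$. Then, for all $c$ and $\tau>0$,
\begin{equation}\label{eq:crofton}
\Big(\frac{\tau}{2\pi}\Big)^{k/2}\int e^{-\tau\|h-c\|^2/2}\sqrt{\det\Gamma}\,d\lambda\le C_k\,m,
\qquad
C_k=\frac{\sqrt\pi\,(k+1)^{(k+1)/2}}{(2e)^{k/2}\,\big(\frac{k-1}{2}\big)!}\le\sqrt{\frac{e(k+1)}2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=\sqrt\tau(h-c)$ and $J=\partial u$. For every $P$, the area formula gives
\begin{equation}\label{eq:area}
\int|\det PJ|\,e^{-\|Pu\|^2/2}\,d\lambda\le m\,(2\pi)^{k/2}.
\end{equation}
We average this over $P$ with independent standard normal entries, and denote the average by $\E_P$.

At a point where $J$ has rank $k$, write $J=OU$, where $O$ has orthonormal columns and $|\det U|=\tau^{k/2}\sqrt{\det\Gamma}$. Write $u=Oy+u_\perp$, with $u_\perp$ orthogonal to these columns, and put $\beta=\|u_\perp\|$. Then $X=PO$ is a $k\times k$ standard normal matrix. The vector $Pu_\perp$ is independent of $X$ and has covariance $\beta^2I$. Averaging $e^{-\|Pu\|^2/2}$ over this vector gives
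\begin{equation}
(1+\beta^2)^{-k/2}\exp\left[-\frac{\|Xy\|^2}{2(1+\beta^2)}\right].
\end{equation}
By rotational invariance, we may take $y$ along the first axis. Since $|\det X|$ is homogeneous of degree one in the first column of $X$, rescaling that column gives
\begin{align}
\E_P\big[|\det PJ|\,e^{-\|Pu\|^2/2}\big]
&=|\det U|\;\E_P|\det X|\;(1+\beta^2)^{-k/2}\left(1+\frac{\|y\|^2}{1+\beta^2}\right)^{-(k+1)/2}\nonumber\\
&\ge|\det U|\;\E_P|\det X|\;(1+\|u\|^2)^{-(k+1)/2}.
\end{align}
Now $|\det X|$ is a product of independent $\chi$ variables with $1,\dots,k$ degrees of freedom, so $\E_P|\det X|=2^{k/2}\big(\frac{k-1}{2}\big)!/\sqrt\pi$. Also, $e^{-x/2}(1+x)^{(k+1)/2}$ is largest at $x=k$. Inserting these facts into the average of Eq.~(\ref{eq:area}) gives the constant $C_k$. Stirling's lower bound on the factorial gives the last inequality in Eq.~(\ref{eq:crofton}).
\end{proof}

\begin{theorem}\label{thm:uniform}
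Let $g$ be bounded, $C^2$ and globally subanalytic, as is the waveform of Sec.~\ref{sec:response}. There are integers $m,\nu\ge1$, depending only on $g$, with the following property. Take any linear map $L$ and a flat prior on any sub-box of the parameter range. Rescale the sub-box to $Q$, and use the regularized FIM (\ref{eq:reg}) with $\kappa>0$. Then, for every $i$,
\begin{equation}\label{eq:uniform}
\E\left|\ln\frac{b_i}{\sigma_i}\right|\le2C+\sqrt{2C},
\end{equation}
where
\begin{equation}\label{eq:C}
C=\ln\left[m\sqrt{\frac{e(d+1)}2}\left(1+\frac{\kappa}{\sqrt{2\pi}}\right)^d\right]+d+d\ln\left[1+\frac{2d(\nu+1)}{\kappa}\right].
\end{equation}
\end{theorem}

\begin{proof}
We use the following standard facts~\cite{DM}. Globally subanalytic functions remain so under algebraic operations, composition and differentiation. In a globally subanalytic family of sets, indexed by finitely many unrestricted real parameters, the number of connected components is uniformly bounded.

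We first bound $K$. For a subset $B$ of the coordinates, freeze the other coordinates and consider the system $PLg=w$, with $|B|$ equations. Its solutions with nonzero Jacobian form a family indexed by the matrix $PL$, the vector $w$, the frozen coordinates and the corners of the sub-box. These solutions are isolated, so their number is at most some $m$ that depends only on $g$.

Let $\Gamma_B$ be the principal submatrix of $\Gamma$ with indices in $B$, with $\det\Gamma_\emptyset=1$. From $\det G=\sum_B\kappa^{2(d-|B|)}\det\Gamma_B$ we obtain
\begin{equation}
\sqrt{\det G}\le\sum_B\kappa^{d-|B|}\sqrt{\det\Gamma_B}.
\end{equation}
Apply Lemma~\ref{lem:crofton} to the coordinates in $B$, and integrate the others over $(0,1)$. For $\tau\le1$, this gives
\begin{equation}
\Lambda(\tau)\le m\sqrt{\frac{e(d+1)}2}\sum_B\left(\kappa\sqrt{\frac{\tau}{2\pi}}\right)^{d-|B|}
\le m\sqrt{\frac{e(d+1)}2}\left(1+\frac{\kappa}{\sqrt{2\pi}}\right)^d .
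\end{equation}
The same bound holds for $K$. Since $h$ is bounded, $\int\sqrt{\det G}\,d\lambda$ is also finite. Together with $\sigma_i\le1/\kappa$ and Eq.~(\ref{eq:det}), this shows that every $\E|\ln\sigma_i|$ is finite.

We next bound $\delta_i$. Equations~(\ref{eq:reg}) and (\ref{eq:v}) give $|v_i^j|\le1/\kappa$. The component $v_i^j$ is a globally subanalytic function of $\lambda$, $L^TL$, $\kappa$ and the corners of the sub-box. On any line parallel to the $j$th axis, the sets where $\partial_jv_i^j>0$ and where $\partial_jv_i^j<0$ therefore consist of at most $\nu$ intervals in total, where $\nu$ depends only on $g$. On each interval, $v_i^j$ changes by at most $2/\kappa$. Hence $\int_Q|\partial_jv_i^j|\,d\lambda\le2\nu/\kappa$. Each of the $2d$ faces of $Q_r$ contributes at most $1/\kappa$ to Eq.~(\ref{eq:delta}). Thus $\delta_i\le2d(\nu+1)/\kappa$.

Using $\epsilon\le1+\ln(1+\delta)$, we find that both $\Delta$ and $\epsilon_i$ are at most $C$. Equation~(\ref{eq:abs}) then gives the claim.
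\end{proof}

By Markov's inequality, for every $\alpha>0$ the two errors agree to within the factor $\exp[(2C+\sqrt{2C})/\alpha]$ with probability at least $1-\alpha$. This factor is the same for every SNR and every noise curve, however ill-conditioned $\Gamma$ becomes. It applies to the masses and the coalescence time even where the bare FIM errors in distance and sky position diverge, which is the regime in which Ref.~\cite{PC} discards all FIM results. Case (ii) above shows that no such statement holds for the bare FIM.

We have not evaluated $m$ and $\nu$ for the nine-parameter waveform, and we expect them to be large. Theorem~\ref{thm:uniform} establishes uniformity, while numerical bounds for a given study should come from Eqs.~(\ref{eq:delta}) and (\ref{eq:K}). A large $K$ can also be physical. It counts the wraps of the likelihood around the phase direction discussed in Ref.~\cite{PC}, as in case (iii), and the many templates that fit a signal below the detection threshold.

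\subsection{Luminosity distance}

Let $\lambda_1$ be the distance coordinate, and let $\ell$ be the prior range of $\ln D_L$. The FIM and Bayesian errors in $\ln D_L$ are then $\ell\sigma_1$ and $\ell b_1$. Write $\nabla'$ and $v_1'$ for the components of $\nabla$ and $v_1$ along the other coordinates. Since $\rho\propto1/D_L$,
\begin{equation}
v_1\cdot\nabla\rho=\rho\,\big(-\ell\sigma_1+v_1'\cdot\nabla'\ln\rho\big),
\qquad
|v_1\cdot\nabla\rho|\le\big(v_1^T\Gamma v_1\big)^{1/2}.
\end{equation}
For the regularized FIM, $v_1^T\Gamma v_1+\kappa^2\|v_1'\|^2\le1$. The Cauchy--Schwarz inequality then gives, for every source with $\rho>0$,
\begin{equation}\label{eq:ceiling}
(\ell\sigma_1)^2\le\frac1{\rho^2}+\frac{\|\nabla'\ln\rho\|^2}{\kappa^2}.
\end{equation}
The right side involves neither the inverse of $\Gamma$ nor the prior range of the distance. Its second term depends only on how strongly the SNR varies with the angles and the intrinsic parameters, and it does not grow with $D_L$.

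Combining Eqs.~(\ref{eq:main}) and (\ref{eq:ceiling}), we obtain
\begin{equation}
\E\ln(\ell\sigma_1)-\epsilon_1\ \le\ \E\ln(\ell b_1)\ \le\ \frac12\E\ln\left[\frac1{\rho^2}+\frac{\|\nabla'\ln\rho\|^2}{\kappa^2}\right]+\ln K+\sum_{i>1}\epsilon_i .
\end{equation}
Under the conditions of Theorem~\ref{thm:uniform}, the last two terms add up to at most $C$. The finite Bayesian distance errors found in Ref.~\cite{PC} thus have a counterpart for whole populations: in geometric mean, they stay within a fixed factor of a ceiling that no degeneracy can raise.

\subsection{Sky position}

Now put $\cos\theta$ and $\phi$ first, and restore their physical ranges. Reference~\cite{PC} uses the error box $\Delta\Omega=2\pi\sqrt{\det\Sigma_2}$, with $\Sigma_2$ taken either from the FIM or from the posterior. For the two boxes $\Delta\Omega^F$ and $\Delta\Omega^B$, and the searched area $S_2$, Eq.~(\ref{eq:conv}) becomes
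\begin{equation}
\E\ln\frac{\Delta\Omega^B}{\Delta\Omega^F}\ge-\epsilon_1-\epsilon_2,
\qquad
\E\ln\frac{S_2}{\Delta\Omega^F}\le1+\ln K+\sum_{i>2}\epsilon_i .
\end{equation}
The upper bound is stated for the searched area because two widely separated modes can give a large covariance while covering little sky.

With $\kappa^2=12$, we always have $\Delta\Omega^F\le2\pi(2/\kappa)(2\pi/\kappa)=2\pi^2/3$ sr, so the regularized box never exceeds the sky. Restricting the prior to one hemisphere halves this to $26\%$ of the sky. The Bayesian boxes of Ref.~\cite{PC}, evaluated on the dominant mode, level off near one quarter of the sky. This suggests, but does not prove, that their plateau is set by the prior.

\subsection{Extrinsic parameters}

We now hold the masses and the coalescence time fixed, so that $d=6$, and expand Eq.~(\ref{eq:strain}) to order $p$ in the Doppler delay $\hat\Omega\cdot{\bf x}$. The mode number can then be bounded explicitly. We compare the posterior volume with the bare FIM volume through
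\begin{equation}
\mathcal V=\exp\left[-\E\ln p(\lambda|s)-\frac12\E\ln\det\big(2\pi e\,\Gamma^{-1}\big)\right],
\end{equation}
which is the geometric mean of $\prod_ib_i/\sigma_i$. We set $\mathcal V=0$ if the mean logarithm of the FIM volume is infinite.

\begin{theorem}\label{thm:explicit}
The following bounds hold for every prior, SNR, noise curve, detector motion and number of channels. For the dominant harmonic, with $0<\psi<\pi/2$ and the GW phase in $(0,2\pi)$,
\begin{equation}\label{eq:explicit}
\mathcal V\le6.03\,\big(15p^2+36p+15\big).
\end{equation}
With all 2PN harmonics, $0<\psi<\pi$ and the orbital phase in $(0,2\pi)$, we have $\mathcal V\le2.5\times10^6\,(p+2)^2$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:upper} allows $G$ to be singular on a null set. Lemmas~\ref{lem:upper} and \ref{lem:crofton} with $G=\Gamma$ therefore give $\mathcal V\le C_6m$, where $C_6=7^{7/2}/(15e^3)<3.013$. It remains to bound the number $m$ of nondegenerate solutions of $Ph=w$.

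For the dominant harmonic, introduce the complex symmetric trace-free tensor
\begin{equation}
W=\frac{e^{i\varphi_c}}{D_L}\left[\frac{1+\cos^2\iota}{2}\,e^++i\cos\iota\;e^\times\right],
\end{equation}
where $e^{+,\times}$ are the polarization tensors. The signal is linear in the ten real components of $W$, and is a polynomial of degree at most $p$ in $\hat\Omega$.

The map $\lambda\mapsto(W,\hat\Omega)$ is one-to-one on the stated range. Indeed, given $\hat\Omega$, the two circular polarizations of $W$ have moduli proportional to $(1\pm\cos\iota)^2/D_L$, which fix $\iota$ and $D_L$. Their phases $\varphi_c\mp2\psi$ then fix $\psi$ and $\varphi_c$.

Every solution of $Ph=w$ thus gives a distinct solution of thirteen polynomial equations in the thirteen unknowns $(W,\hat\Omega)$. These are the six real equations $W\hat\Omega=0$, of degrees $(1,1)$ in the two groups of unknowns; the equation $\|\hat\Omega\|^2=1$, of degrees $(0,2)$; and the six equations $Ph=w$, of degrees at most $(1,p)$. The first seven have independent gradients, because $W\mapsto W\hat\Omega$ maps onto $\R^6$. They therefore define a smooth six-dimensional manifold. Where $\det(P\,\partial h)\ne0$, the parameters $\lambda$ are local coordinates on this manifold, and the Jacobian of the full system is nonsingular. The solution is then isolated even over the complex numbers.

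By the multihomogeneous B\'ezout theorem~\cite{MS}, the number of isolated complex solutions is at most the coefficient of $x^{10}y^3$ in $2y\,(x+y)^6(x+py)^6$. Hence $m\le2(15+36p+15p^2)$, which proves Eq.~(\ref{eq:explicit}).

With all 2PN harmonics, the equations $Ph=w$ have degree at most one in $1/D_L$. They are trigonometric polynomials of degree at most $6$ in $\iota$ and in the orbital phase, $1$ in $2\psi$, and $p+2$ in each of $\theta$ and $\phi$. Written as Laurent polynomials, they have exponents in a box of volume $1\cdot12\cdot12\cdot2\cdot4(p+2)^2$. Bernstein's theorem~\cite{Bernstein} bounds the number of isolated solutions with nonzero complex coordinates by $6!$ times this volume. Hence $m\le829440\,(p+2)^2$, which gives the second claim.
\end{proof}

For the dominant harmonic, the excess per dimension, $\mathcal V^{1/6}$, is at most $2.2$ for $p=0$, at most $3.1$ for $p=2$, and at most $4.8$ for $p=10$. These figures include all secondary modes. The bare FIM can thus overstate the extrinsic volume without limit, but in geometric mean it can understate it only by a bounded factor.

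\section{Conclusion}

We have derived two-sided bounds on the ratio of Bayesian to FIM errors that hold at every SNR. On average, the FIM error can exceed the Bayesian error only to the extent that steps along the directions of degeneracy distort the prior or leave its range. The posterior volume can exceed the FIM volume only to the extent that the signal manifold passes repeatedly near the same data. Both effects are measured by noise-free integrals, and a nearly Gaussian posterior is not required.

These results extend the comparison of Porter and Cornish from 120 sources to whole populations, and they qualify its conclusion. The unbounded failure that they observed belongs to the bare FIM. With a constant prior term, the FIM follows the Bayesian error of every parameter, for most sources, to within a factor that is independent of the SNR and the noise curve.

The bounds assume Gaussian noise and a correct waveform model, and they do not certify an individual source. The constant in Theorem~\ref{thm:uniform} is finite but has not been evaluated, and the explicit constants of Theorem~\ref{thm:explicit} concern the joint extrinsic volume. Evaluating $\delta_i$ and $K$ for a given mission would turn Theorem~\ref{thm:main} into numerical error bars on its FIM forecasts, without any simulated noise or posterior sampling.

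\end{document}
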